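# Deterministic Assortment Optimization in Sequential Matching Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torrico, Carvalho and Lodi gave a randomized $(1-1/e)$-approximation for two-sided assortment optimization with monotone submodular supplier demand, and asked whether a deterministic algorithm can do better than $1/2$. We determine what deterministic algorithms can achieve when demand is given by a value oracle. First, if suppliers follow arbitrary random utility models, we obtain the optimal factor $1-1/e$ in deterministic polynomial time. Second, for all monotone submodular demand functions, we obtain $1-1/e-\epsilon$ with $n^{O(1/\epsilon)}$ queries per supplier, where $n$ is the number of customers. Third, we prove that $n^{\Omega(1/\epsilon)}$ queries are necessary. In particular, no deterministic polynomial-time algorithm attains $1-1/e$ in the general case. Both of our algorithms keep their guarantees against adaptive policies.

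## 1 Introduction

In a sequential matching market, a platform shows each customer an assortment of suppliers. Customers send requests, and each supplier accepts at most one. Since requests to a popular supplier compete with each other, the assortments must be designed jointly. Ashlagi et al. (2022) introduced this model. Torrico, Carvalho and Lodi (2020), henceforth TCL, extended it to general choice preferences and proved the optimal approximation factor $1-1/e$.

The algorithm of TCL uses randomness twice: it samples backlogs to estimate marginal values, and it samples the assortments that it displays. Its guarantee therefore holds only in expectation over its own coin flips. The first open question of TCL asks for a deterministic algorithm with a constant factor above $1/2$. Our goal is to answer this question with matching upper and lower bounds.

### 1.1 Problem Formulation

Let $\mathcal C=\{1,\dots,n\}$, with $n\ge2$, be the set of customers, and let $\mathcal S$ be a set of $m$ suppliers.

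**Matching Process.** Customer $i$ is shown an assortment $S_i$ from a family $\mathcal I_i\subseteq2^{\mathcal S}$. Independently of the others, she selects supplier $j$ with probability $\phi_i(j,S_i)$, or leaves. The customers who select $j$ form the *backlog* $C_j$. Supplier $j$ is then matched with probability $f_j(C_j)$, in which case the platform earns $r_j\ge0$. We call $f_j$ the *demand function* of $j$. It satisfies $f_j(\emptyset)=0$.

**Optimization Problem.** Write $g_j=r_jf_j$. The expected revenue of a profile $\mathbf S=(S_1,\dots,S_n)$ and the optimal value are
$$V(\mathbf S)=\sum_{j\in\mathcal S}\mathbb E[g_j(C_j)],\qquad \mathrm{OPT}=\max\{V(\mathbf S):S_i\in\mathcal I_i\text{ for all }i\}.$$

**Notation.** We write $C+i$ and $C-i$ for adding and deleting an element. We put $g(B\mid C)=g(B\cup C)-g(C)$ and $g(i\mid C)=g(\{i\}\mid C)$.

#### Our Main Assumptions

We work under the two assumptions of TCL.

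**Assumption 1.1 (Oracle).** *Given a customer $i$ and weights $\theta_j\ge0$, we can find in polynomial time a set $S\in\mathcal I_i$ that maximizes $\sum_j\theta_j\phi_i(j,S)$, together with its choice probabilities.*

**Assumption 1.2 (Submodular Demand).** *Every $f_j$ is monotone and submodular.*

We access $f_j$ only through *value queries*, which return $f_j(C)$ for a given set $C$. All oracles are deterministic and return exact rational numbers. Running times omit a polynomial factor in the encoding length of these numbers.

**Definition 1.3 (Random Utility Model).** *A supplier follows a random utility model if he draws a random ranking of the customers and the outside option, and selects the highest-ranked available alternative.*

This class contains the multinomial-logit (MNL), mixed-logit, probit, Markov chain and rank-based models. If $T_j$ is the random set of customers ranked above the outside option, then
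$$f_j(C)=\mathbb P(T_j\cap C\ne\emptyset).\tag{1}$$
Thus Assumption 1.2 holds. Our algorithms are not given the distribution of $T_j$.

### 1.2 Our Contributions and Results

Table 1 summarizes the results.

| Suppliers | Randomized (TCL) | Deterministic (this work) | Limit |
|---|---|---|---|
| Random utility | $1-1/e$ | $1-1/e$ in polynomial time | $1-1/e+\delta$ is NP-hard (TCL) |
| Monotone submodular | $1-1/e$ | $1-1/e-\epsilon$ with $n^{O(1/\epsilon)}$ queries per supplier | $n^{\Omega(1/\epsilon)}$ queries are needed deterministically (this work) |

*Table 1: Approximation factors in the value-oracle model.*

We state our guarantees against an upper bound $\mathrm{OPT}^+\ge\mathrm{OPT}$, defined in Section 1.4. In Section 2.1, we remove the randomness at no loss for random utility models.

**Theorem 1.4.** *Suppose that Assumption 1.1 holds and that every supplier follows a random utility model. For every $\epsilon\in(0,1)$, a deterministic algorithm with running time polynomial in $n$, $m$ and $1/\epsilon$ finds a feasible profile with*
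$$V(\mathbf S)\ge\big(1-(1-1/n)^n-\epsilon\big)\,\mathrm{OPT}^+.$$
*In particular, $\epsilon=1/(9n)$ gives a deterministic polynomial-time $(1-1/e)$-approximation.*

The constant is optimal unless P = NP, because the hardness result of TCL holds for rank-based suppliers. In Section 2.2, we treat the full generality of their main theorem.

**Theorem 1.5.** *Under Assumptions 1.1 and 1.2, for every $\epsilon\in(0,1)$, a deterministic algorithm with running time $\mathrm{poly}(m)\cdot n^{O(1/\epsilon)}$ finds a feasible profile with $V(\mathbf S)\ge(1-1/e-\epsilon)\,\mathrm{OPT}^+$. It makes $n^{O(1/\epsilon)}$ value queries per supplier.*

One would like to remove $\epsilon$ from Theorem 1.5, or at least from the exponent of $n$. In Section 3, we show that neither is possible.

**Theorem 1.6.** *Let $c\ge1$ be an integer and let $n\ge(5000c)^{24}$ be a perfect square. Suppose that a deterministic algorithm makes at most $n^c$ value queries on every instance with $n$ customers and $\sqrt n$ suppliers that satisfies Assumptions 1.1 and 1.2. Then, on some such instance, its output satisfies*
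$$V(\mathbf S)<\Big(1-\frac1e-\frac1{500c}\Big)\mathrm{OPT}.$$
*This holds even with unit revenues and identical MNL customers, each of whom may be shown at most one supplier.*

Theorem 1.6 needs no complexity assumption. Together with Theorem 1.5, it shows that for small fixed $\epsilon$ the deterministic query complexity of the factor $1-1/e-\epsilon$ is $n^{\Theta(1/\epsilon)}$. Taking $c=\lfloor n^{1/24}/5000\rfloor$ shows that the factor $1-1/e$ itself requires $2^{\Omega(n^{1/24})}$ queries.

### 1.3 Related Work

**Two-sided assortment optimization.** El Housni, Hennebelle and Torrico (2024) study policies that serve the customers adaptively, and give a $1/2$-approximation for them under general choice models. Ahmadnejadsaein and El Housni (2025) obtain a randomized $1-1/e-\epsilon$ against such policies when both sides follow MNL models and revenues depend only on the supplier. For pair-dependent revenues under MNL choice, which we do not consider, Nissim, Segev and Torrico (2024, revised version) and El Housni and Hennebelle (2026) obtain $1/2$.

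**Derandomization.** When the expected revenue can be computed, sampled assortments can be fixed by conditional expectations. Fadin and Topaloglu (2026) do this for products with inventories. In our setting, the expected revenue is a multilinear extension of functions given by oracles, and computing it is the main obstacle.

The work closest to Theorem 1.5 is that of Buchbinder and Feldman (2024). Building on Filmus and Ward (2014), they give a deterministic $(1-1/e-\epsilon)$-approximation for monotone submodular maximization over a matroid, in which the exponent of $n$ does not depend on $\epsilon$. This covers the submodular welfare problem, where customers' choices are not random. We use their partition into colors and the form of their potential. The new ingredient is a way to handle the customers' own randomness, which by Theorem 1.6 makes the problem strictly harder.

**Other ideas that we use.** The concave relaxation in Section 2.1 follows the analyses of coverage functions by Ageev and Sviridenko (2004) and by Dughmi, Roughgarden and Yan (2011). The selection rule in Lemma 2.1 is a greedy form of Maurey's sampling argument, as in kernel herding (Chen, Welling and Smola, 2010). Comparing Poisson sampling with independent sampling goes back to Vondrák (2007). Hiding an optimal partition from a value oracle is the method of Mirrokni, Schapira and Vondrák (2008).

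### 1.4 Warm-up Discussion: The Benchmark and Three Inequalities

Let $\mathcal P_i$ be the convex hull of the vectors $(\phi_i(j,S))_{j\in\mathcal S}$ with $S\in\mathcal I_i$, and let $\mathcal P=\prod_i\mathcal P_i$. By Assumption 1.1, we can maximize any nonnegative linear function over $\mathcal P_i$.

For $\mathbf z\in\mathcal P$, let $F(\mathbf z)=\sum_j\mathbb E[g_j(C_j)]$, where $C_j$ contains each $i$ independently with probability $z_{ij}$. If $\mathbf z$ is the matrix of choice probabilities of a profile $\mathbf S$, then $F(\mathbf z)=V(\mathbf S)$. Since $F$ is affine in each row of $\mathbf z$, we have $F\le\mathrm{OPT}$ on $\mathcal P$.

Dropping independence gives the linear relaxation used by El Housni, Hennebelle and Torrico (2024):
$$\mathrm{OPT}^+=\max\Big\{\sum_j\mathbb E[g_j(C_j^\star)]:\ \mathbf z^\star\in\mathcal P,\ \ \mathbb P(i\in C_j^\star)=z^\star_{ij}\text{ for all }i,j\Big\}.$$
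Here each $C_j^\star$ is an arbitrary random set. We fix an optimal choice of $\mathbf z^\star$ and $(C_j^\star)_j$ throughout.

**Lemma 1.7.** *Let $g\ge0$ be monotone and submodular, and let $D\subseteq\mathcal C$.*

*(a) If a random set $C$ has marginals $z_i$, then $\sum_iz_i\,g(i\mid D-i)\ge\mathbb E[g(C)]-g(D)$.*

*(b) If $B\subseteq D$, then $\sum_{i\in B}g(i\mid D-i)\le g(D)-g(D\setminus B)$.*

*(c) Let $W$ be uniform on $[0,1]$, and let $X$ contain each $i$ independently with probability $p_i$. Then $\mathbb E[g(D\cup\{i:W\le p_i\})]\le\mathbb E[g(D\cup X)]$.*

These inequalities are standard. We include a proof in Appendix A.

### 1.5 Our Main Algorithmic Approach

Both algorithms replace the random backlog by a short explicit list of sets.

For random utility models, marginal values are inner products. This lets us construct a list whose average is provably close to the true expectation.

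For general submodular demand, we give up on estimating the expectation. Instead, we correlate the customers in a way that can only lower the revenue. The resulting lower bound can be computed exactly, and we optimize over the assortments and the correlation together.

## 2 Optimal Algorithms

### 2.1 Optimal Approximation Guarantee for Random Utility Models

In this section, every $f_j$ has the form (1). Our main tool is a deterministic substitute for sampling.

**Lemma 2.1.** *Let $f(C)=\mathbb P(T\cap C\neq\emptyset)$ be given by a value oracle. Let $X_1,\dots,X_s$, with $s\le n$, be independent random sets, each with an explicit distribution on at most $n+1$ sets. Given $i\in\mathcal C$ and $\delta\in(0,1)$, we can compute, deterministically and in time polynomial in $n$ and $1/\delta$, a number $\theta\ge0$ with*
$$\big|\theta-\mathbb E[f(i\mid X_1\cup\dots\cup X_s)]\big|\le\delta f(\{i\}).$$

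*Proof.* For functions of $T$, put $\langle u,v\rangle=\mathbb E[u(T)v(T)]$. For $C\subseteq\mathcal C$, define $\psi_C(T)=\mathbf 1\{i\in T,\ T\cap C=\emptyset\}$. Then
$$\langle\psi_C,\psi_D\rangle=f(i\mid C\cup D),\qquad\|\psi_C\|^2\le f(\{i\}).$$
Hence value queries give the norm of any explicit linear combination of these functions.

We maintain $M=\lceil n^2/\delta^2\rceil$ sets $D_1,\dots,D_M$, initially empty, and perform stages $l=1,\dots,s$. A stage starts with $\xi=0$ and processes $a=1,\dots,M$ in turn. For $X$ in the support of $X_l$, let
$$d(X)=\psi_{D_a\cup X}-\mathbb E_{X_l}[\psi_{D_a\cup X_l}].$$
Choose $X$ to minimize $\|\xi+d(X)\|^2$. Then add $d(X)$ to $\xi$ and replace $D_a$ by $D_a\cup X$. The function $\xi$ is always a combination of at most $M(n+1)$ functions $\psi_C$, so this takes polynomial time.

We have $\mathbb E[d(X_l)]=0$ and $\mathbb E\|d(X_l)\|^2\le f(\{i\})$. Each choice therefore increases $\|\xi\|^2$ by at most $f(\{i\})$, and $\|\xi\|^2\le Mf(\{i\})$ at the end of the stage.

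Let $u_l$ be the average of the functions $\psi_{D_a}$ after stage $l$. Let $v_l=\mathbb E[\psi_{X_1\cup\dots\cup X_l}]$, and let $\kappa_l(T)\in[0,1]$ be the probability that $X_l$ misses the fixed set $T$. Then $u_0=v_0$ and, pointwise,
$$u_l=\kappa_lu_{l-1}+\xi/M,\qquad v_l=\kappa_lv_{l-1}.$$
It follows that $\|u_s-v_s\|\le s\sqrt{f(\{i\})/M}$. Return $\theta=\langle u_s,\psi_\emptyset\rangle=\frac1M\sum_af(i\mid D_a)$. The target value is $\langle v_s,\psi_\emptyset\rangle$, so by Cauchy–Schwarz the error is at most $sf(\{i\})/\sqrt M\le\delta f(\{i\})$. ∎

To reach $1-1/e$ exactly, we need some slack to pay for this error. We obtain it from a concave relaxation. Let $h(x)=1-(1-x/n)^n$ on $[0,n]$, let $z_j(T)=\sum_{i\in T}z_{ij}$, and define
$$H(\mathbf z)=\sum_jr_j\,\mathbb E\big[h(z_j(T_j))\big],\qquad\sigma=\max_i\max_{y\in\mathcal P_i}\sum_jg_j(\{i\})\,y_j.$$
By monotonicity, $\sigma\le\mathrm{OPT}$.

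**Lemma 2.2.** *The function $H$ is concave on $\mathcal P$. Moreover, for $\mathbf y,\mathbf z\in\mathcal P$ and $\eta\in[0,1]$:*

*(a) $H(\mathbf z)\le F(\mathbf z)$, and $H(\mathbf z^\star)\ge(1-(1-1/n)^n)\,\mathrm{OPT}^+$.*

*(b) $\partial H/\partial z_{ij}=\mathbb E[g_j(i\mid X_1\cup\dots\cup X_{n-1})]$, where the sets $X_l$ are independent, equal to $\{i'\}$ with probability $z_{i'j}/n$ for each $i'\in\mathcal C$, and empty otherwise.*

*(c) $H(\mathbf z+\eta(\mathbf y-\mathbf z))\ge H(\mathbf z)+\eta\langle\nabla H(\mathbf z),\mathbf y-\mathbf z\rangle-\eta^2n^2\sigma$.*

The proof is in Appendix B. The partial derivative $\partial F/\partial z_{ij}$ equals $\mathbb E[g_j(i\mid C_j-i)]$, and $C_j-i$ is a union of $n-1$ independent random sets. Thus Lemma 2.1 estimates both $\partial H/\partial z_{ij}$ and $\partial F/\partial z_{ij}$ within $\delta g_j(\{i\})$.

> **Algorithm 1: Deterministic Frank–Wolfe and Rounding**
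>
> 1. Set $\delta=\epsilon/(8n)$ and $\eta=\epsilon/(4n^2)$. Let $\mathbf z$ be the choice probabilities of any feasible profile.
> 2. Repeat $\lceil4/(\epsilon\eta)\rceil$ times: estimate $\nabla H(\mathbf z)$ by $\boldsymbol\theta$ using Lemma 2.1, find $\mathbf y\in\mathcal P$ that maximizes $\langle\boldsymbol\theta,\mathbf y\rangle$, and set $\mathbf z\leftarrow(1-\eta)\mathbf z+\eta\mathbf y$.
> 3. For $i=1,\dots,n$: estimate $(\partial F/\partial z_{ij})_j$ at the current $\mathbf z$ using Lemma 2.1, let $S_i$ be an optimal assortment for these weights, and replace row $i$ of $\mathbf z$ by $(\phi_i(j,S_i))_j$.
> 4. Return $\mathbf S$.

#### 2.1.1 Analysis

*Proof of Theorem 1.4.* The running time is polynomial by Lemma 2.1. By the definition of $\sigma$, using estimated derivatives changes the linear objective of one customer by at most $\delta\sigma$ at every point of $\mathcal P_i$. Each call to the customer's oracle therefore loses at most $2\delta\sigma$ with respect to the true derivatives.

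Let $\Delta=H(\mathbf z^\star)-H(\mathbf z)$. In Step 2, concavity gives
$$\langle\nabla H(\mathbf z),\mathbf y-\mathbf z\rangle\ge\langle\nabla H(\mathbf z),\mathbf z^\star-\mathbf z\rangle-2n\delta\sigma\ge\Delta-2n\delta\sigma.$$
By Lemma 2.2(c), the next value of $\Delta$ is at most
$$(1-\eta)\Delta+\eta(2n\delta+\eta n^2)\sigma=(1-\eta)\Delta+\eta\epsilon\sigma/2.$$
Initially $\Delta\le F(\mathbf z^\star)\le\mathrm{OPT}$. After Step 2, we therefore have $\Delta\le(e^{-4/\epsilon}+\epsilon/2)\,\mathrm{OPT}\le\frac{3\epsilon}4\mathrm{OPT}$.

Since $F$ is affine in each row, Step 3 lowers $F$ by at most $2n\delta\sigma\le\frac\epsilon4\mathrm{OPT}$ in total. Lemma 2.2(a) now gives
$$V(\mathbf S)\ge H(\mathbf z^\star)-\epsilon\,\mathrm{OPT}\ge\big(1-(1-1/n)^n-\epsilon\big)\mathrm{OPT}^+.$$
The last claim follows from $(1-1/n)^n\le e^{-1-1/(2n)}\le e^{-1}(1-\frac1{3n})\le\frac1e-\frac1{9n}$. ∎

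### 2.2 Near-Optimality for General Instances

We now use only Assumptions 1.1 and 1.2. Let $\ell=\lceil10/\epsilon\rceil$, and call the elements of $[\ell]=\{1,\dots,\ell\}$ *colors*. For $p\le1/2$, define the rational number $a(p)=\sum_{s=1}^\ell p^s/s$. Since $0\le-\ln(1-p)-a(p)\le p/\ell$, we have $a(p)<1$ and
$$(1-1/\ell)\,p\le1-e^{-a(p)}\le p.\tag{2}$$

**Configurations.** A *configuration* $x$ gives each customer $i$ a feasible assortment $S_i$ and a color. Write $p_{ij}=\phi_i(j,S_i)$. For each pair with $p_{ij}\le1/2$, the configuration also specifies a half-open arc $A_{ij}$ of length $a(p_{ij})$ on the circle $\mathbb R/\mathbb Z$.

**Correlated backlogs.** A *seed* $\omega$ consists of a unit-rate Poisson process $\Pi_c$ on the circle and a uniform number $W_c\in[0,1]$ for each color $c$, all independent. A customer $i$ of color $c$ is *present at $j$* if

- $p_{ij}\le1/2$ and $\Pi_c\cap A_{ij}\ne\emptyset$, or
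- $p_{ij}>1/2$ and $W_c\le p_{ij}$.

For $J\subseteq[\ell]$, let $R_j(J,\omega)$ be the set of customers present at $j$ whose color is in $J$. Let $N=\sum_c|\Pi_c|$, and define
$$\gamma(J)=\sum_j\mathbb E\big[\mathbf 1\{N\le2\ell\}\,g_j(R_j(J,\omega))\big].$$
Let $\gamma_k$ be the average of $\gamma(J)$ over all $J$ of size $k$. Then $0=\gamma_0\le\gamma_1\le\dots\le\gamma_\ell$. The algorithm never draws a seed. It evaluates these expectations by enumeration.

For a fixed supplier and color, the endpoints of the arcs cut the circle into at most $2n$ *cells*. The first lemma shows that $\gamma_\ell$ certifies the true revenue.

**Lemma 2.3.** *Every configuration satisfies $\gamma_\ell\le V(\mathbf S)$.*

*Proof.* Drop the indicator and fix $j$. The set $R_j([\ell],\omega)$ is a union of independent random sets of two kinds. For each color $c$ and each of its cells, one set consists of all color-$c$ customers whose arcs contain the cell if $\Pi_c$ hits the cell, and is empty otherwise. For each color $c$, one further set consists of the color-$c$ customers with $p_{ij}>1/2$ and $W_c\le p_{ij}$.

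Each of these sets has the threshold distribution in Lemma 1.7(c). Conditioning on the other sets, we can replace it by a set with the same marginals and independent elements, without decreasing the expectation of $g_j$. After all replacements, the customers are independent. Customer $i$ is included with probability $p_{ij}$ or $1-e^{-a(p_{ij})}\le p_{ij}$. Monotonicity completes the proof. ∎

**The potential.** Put $q=\frac{\ell+6}{\ell+7}$ and $\beta_k=\frac{q^{\ell-k}}{\ell+7}$ for $k\in[\ell]$. Summing a geometric series and telescoping give
$$\sum_{k=1}^\ell\beta_k=1-q^\ell,\qquad\sum_{k=1}^\ell\beta_k\big[\gamma_k+(\ell+6)(\gamma_k-\gamma_{k-1})\big]=\gamma_\ell.\tag{3}$$
For $|J|=k\ge1$, let $w_J=\ell\beta_k/\big(k\binom\ell k\big)$, and define
$$\Phi(x)=\sum_{J\neq\emptyset}w_J\,\gamma(J).$$
By Lemma 2.3, $0\le\Phi(x)\le\ell\gamma_\ell\le\ell\cdot\mathrm{OPT}$. We write $\Phi^{-i}(x)$ for the potential with customer $i$ deleted from all the sets $R_j$.

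**The move.** Fix a customer $i$ and a color $c$. Let $\omega^{c,u}$ be the seed obtained from $\omega$ by adding the point $u$ to $\Pi_c$ and setting $W_c=0$. Define
$$D_j(\omega)=\mathbf 1\{N\le2\ell\}\sum_{J\ni c}w_J\,g_j\big(i\mid R_j(J,\omega)-i\big),$$
$$\bar D_j(u)=\mathbb E[D_j(\omega^{c,u})],\qquad\theta^c_{ij}=\int_0^1\bar D_j(u)\,du.$$
The configuration $x^{i,c}$ changes only the data of customer $i$. It gives her color $c$ and an optimal assortment for the weights $(\theta^c_{ij})_j$. It places each of her arcs so as to maximize the integral of $\bar D_j$ over that arc.

> **Algorithm 2: Local Search over Correlated Backlogs**
>
> 1. Start from any feasible profile, with all customers of color 1 and all arcs starting at 0.
> 2. Repeat $n\ell^2$ times: replace $x$ by the configuration $x^{i,c}$ of largest potential, over $i\in\mathcal C$ and $c\in[\ell]$.
> 3. Among all visited configurations, return the profile of one with the largest $\gamma_\ell$.

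**Lemma 2.4.** *Algorithm 2 can be implemented exactly in time $\mathrm{poly}(m)\cdot n^{O(\ell)}$, with $n^{O(\ell)}$ value queries per supplier.*

We defer the proof to Appendix B.

#### 2.2.1 Analysis

We first bound the gain from reinserting one customer.

**Lemma 2.5.** *For all $i$ and $c$,*
$$\Phi(x^{i,c})-\Phi^{-i}(x)\ge(1-1/\ell)\sum_j\theta^c_{ij}z^\star_{ij}.$$

*Proof.* Let $p_j$ be the new probability that $i$ selects $j$. The left side equals $\sum_j\mathbb E[\mathbf 1\{i\text{ is present at }j\}D_j(\omega)]$, where presence refers to $x^{i,c}$. By submodularity, $D_j$ does not increase when a point is added to $\Pi_c$ or when $W_c$ is lowered. We claim that the $j$th term is at least $(1-1/\ell)p_j\theta^c_{ij}$. This is trivial if $p_j=0$.

Suppose $p_j>1/2$. The variable $D_j(\omega^{c,u})$ is independent of $W_c$ and is at most $D_j(\omega)$. Hence the term is at least $p_j\bar D_j(u)$ for every $u$, and so it is at least $p_j\theta^c_{ij}$.

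Suppose $0<p_j\le1/2$, and let $A$ be the new arc, of length $a=a(p_j)$. The count $M=|\Pi_c\cap A|$ is Poisson with mean $a$, and $d_s=\mathbb E[D_j\mid M=s]$ is nonincreasing in $s$. Two nonincreasing functions of $M$ are nonnegatively correlated, so
$$\mathbb E[\mathbf 1\{M\ge1\}D_j]=a\,\mathbb E\Big[\frac{d_{M+1}}{M+1}\Big]\ge a\,\mathbb E\Big[\frac1{M+1}\Big]\mathbb E[d_{M+1}]=(1-e^{-a})\,\mathbb E[d_{M+1}].$$
The quantity $\mathbb E[d_{M+1}]$ is the mean of $D_j$ after one uniform point of $A$ is added to $\Pi_c$. It is therefore at least $\frac1a\int_A\bar D_j$. A uniformly rotated arc would give this average the mean value $\theta^c_{ij}$, so the best arc gives at least $\theta^c_{ij}$. The claim now follows from (2).

Finally, $\sum_j\theta^c_{ij}p_j\ge\sum_j\theta^c_{ij}z^\star_{ij}$ by the choice of the assortment. ∎

The key step is to show that some move makes progress whenever the certificate $\gamma_\ell$ is small.

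**Lemma 2.6.** *Every configuration $x$ satisfies*
$$\max_{i,c}\Phi(x^{i,c})-\Phi(x)\ge\frac1n\Big[\Big(1-\frac1e-\frac9\ell\Big)\mathrm{OPT}^+-\gamma_\ell\Big].$$

*Proof.* We sum the losses and the gains over all customers.

*Losses.* Apply Lemma 1.7(b) to each color class of $R_j(J,\omega)$. This gives
$$\sum_i\big[\Phi(x)-\Phi^{-i}(x)\big]\le\sum_Jw_J\sum_{c\in J}\big[\gamma(J)-\gamma(J-c)\big]=\ell\sum_k\beta_k(\gamma_k-\gamma_{k-1}).\tag{4}$$

*Gains.* Fix $c$ and $J\ni c$, and let $u$ be uniform on the circle and independent of $\omega$. Let $B_j(u)$ consist of the color-$c$ customers $i$ with $p_{ij}>1/2$ or $u\in A_{ij}$. Then
$$R_j(J,\omega^{c,u})=R_j(J,\omega)\cup B_j(u).$$
Put $N'=N-|\Pi_c|$ and
$$Y=\sum_j\mathbb E\big[\mathbf 1\{N'<2\ell\}\,g_j\big(B_j(u)\mid R_j(J-c,\omega)\big)\big].$$

The event $\{|\Pi_c|=1,\ W_c\le1/2\}$ has probability $1/(2e)$ and is independent of the other colors. On this event, the color-$c$ customers present at $j$ form the set $B_j(u)$, where $u$ is the uniformly distributed point of $\Pi_c$. Also, on this event $N\le2\ell$ is equivalent to $N'<2\ell$. Hence $\gamma(J)-\gamma(J-c)\ge Y/(2e)$. By submodularity and $2e<6$,
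$$\sum_j\mathbb E\big[\mathbf 1\{N<2\ell\}\,g_j(R_j(J,\omega^{c,u}))\big]\le\gamma(J)+Y\le\gamma(J)+6\big[\gamma(J)-\gamma(J-c)\big].\tag{5}$$

The indicator in $D_j(\omega^{c,u})$ is $\mathbf 1\{N<2\ell\}$, where $N$ counts the points of $\omega$. Chebyshev's inequality gives $\mathbb P(N<2\ell)\ge1-1/\ell$. Put $U=(1-1/\ell)^2\,\mathrm{OPT}^+$. We sum Lemma 2.5 over $i$, apply Lemma 1.7(a) to $C_j^\star$ and $D=R_j(J,\omega^{c,u})$, and then use (5). The result is
$$\sum_i\big[\Phi(x^{i,c})-\Phi^{-i}(x)\big]\ge\sum_{J\ni c}w_J\Big(U-\gamma(J)-6\big[\gamma(J)-\gamma(J-c)\big]\Big).$$

*Combining.* Average the last inequality over $c$ and subtract (4). By (3),
$$\frac1\ell\sum_{i,c}\big[\Phi(x^{i,c})-\Phi(x)\big]\ge\sum_k\beta_k\big[U-\gamma_k-(\ell+6)(\gamma_k-\gamma_{k-1})\big]=(1-q^\ell)U-\gamma_\ell.$$
Since $q^\ell\le e^{-\ell/(\ell+7)}\le1/e+7/\ell$, we have $(1-q^\ell)U\ge(1-1/e-9/\ell)\,\mathrm{OPT}^+$. The lemma follows because the sum has $n\ell$ terms. ∎

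*Proof of Theorem 1.5.* Suppose that every visited configuration has $\gamma_\ell<(1-1/e-10/\ell)\,\mathrm{OPT}^+$. By Lemma 2.6, each of the $n\ell^2$ iterations raises $\Phi$ by more than $\mathrm{OPT}^+/(n\ell)$. The final potential then exceeds $\ell\cdot\mathrm{OPT}^+$, which is impossible. Hence some visited configuration has $\gamma_\ell\ge(1-1/e-\epsilon)\,\mathrm{OPT}^+$. Lemmas 2.3 and 2.4 complete the proof. ∎

## 3 Hardness for Deterministic Algorithms

We now prove Theorem 1.6. We run the algorithm on a symmetric instance and then modify the demand functions away from its queries in two ways. We raise them on a hidden partition of the customers, and we lower them on typical backlogs. The first change yields the usual bound $1-1/e$, and the second pushes the ratio below it.

The notation in this section is independent of Section 2. Set
$$N=\sqrt n,\quad w=5c,\quad t=50c,\quad k=(100t)^2,\quad b=1-\frac1k,\quad\theta=\frac tk,\quad\lambda=\frac1{2t^2}.$$
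The hypothesis on $n$ says that $N\ge k^6$.

There are $N$ suppliers, each with revenue 1. Each customer may be shown at most one supplier, and selects him with probability $p=k/N$. This is an MNL model with weights $p/(1-p)$.

### 3.1 The Construction

Run the algorithm on the instance in which every supplier has the monotone submodular demand function
$$f^0(C)=\min\{1-1/k,\ 1-b^{|C|}\}.$$
Let $\mathcal Q$ consist of $\emptyset$ and all queried sets of size at most $k^2$. Let $A_j$ be the set of customers to whom the output shows supplier $j$. The sets $A_j$ are disjoint.

**Lemma 3.1.** *There is a partition $O_1,\dots,O_N$ of $\mathcal C$ into sets of size $N$ such that $|Q\cap O_j|\le w$ for all $Q\in\mathcal Q$ and all $j$, and $\sum_j|A_j\cap O_j|\le2N$.*

*Proof.* Choose the partition uniformly at random. By a union bound, the first condition fails with probability at most
$$N^{2c+1}(k^2/N)^{w+1}\le N^{2c+1-2(5c+1)/3}\le1/N.$$
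The sum in the second condition has mean at most $N$, so that condition fails with probability at most $1/2$. ∎

Next, we measure how far a set is from the queries. Define
$$d(X)=\min_{Q\in\mathcal Q}|X\setminus Q|,\qquad P(C)=\mathbb E[d(C_\theta)],\qquad G(C)=b^{|C|}\big(1+\lambda P(C)\big),$$
where $C_\theta$ keeps each element of $C$ independently with probability $\theta$. The subsampling makes $P$ smooth enough to preserve supermodularity.

**Lemma 3.2.** *The function $G$ is positive, nonincreasing and supermodular. Moreover, $G(C)\le e^{-|C|/(2k)}$ for all $C$, and $G(C)=b^{|C|}$ whenever $C$ is contained in a member of $\mathcal Q$.*

*Proof.* The first differences of $d$ lie in $[0,1]$, so its second differences are at least $-1$. Hence the first differences of $P$ lie in $[0,\theta]$, and its second differences are at least $-\theta^2$.

Fix $C$ and distinct $i,i'\notin C$. Let $Y=1+\lambda P(C)\ge1$. Let $y_i,y_{i'}\in[0,\lambda\theta]$ and $y_{ii'}\ge-\lambda\theta^2$ be the first and second differences of $1+\lambda P$ at $C$. Then
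$$b^{-|C|}\big[G(C+i)-G(C)\big]=-Y/k+by_i\le(-1+\lambda t)/k<0.$$
The second difference of $G$ at $C$, divided by $b^{|C|}$, equals
$$(1-b)^2Y-b(1-b)(y_i+y_{i'})+b^2y_{ii'}\ge\frac{1-2\lambda t-\lambda t^2}{k^2}=\frac{1/2-1/t}{k^2}>0.$$

Since $\lambda P(C)\le\lambda\theta|C|\le|C|/(2k)$, we get $G(C)\le e^{-|C|/k}e^{|C|/(2k)}$. Finally, $P(C)=0$ if $C$ is contained in a member of $\mathcal Q$. ∎

For integers $s\geq0$, let
$$\psi(s)=\begin{cases}b^s,&s\le w,\\ b^w\max\{0,\ 1-(s-w)/k\},&s\ge w.\end{cases}$$
This sequence is nonnegative, nonincreasing and convex, and $\psi(s)\le b^s$ by Bernoulli's inequality. The hard instance has demand functions
$$f_j(C)=\min\Big\{1-\frac1k,\ \ 1-\psi(|C\cap O_j|)\,G(C\setminus O_j)\Big\}.$$

**Lemma 3.3.** *Each $f_j$ is a monotone submodular demand function, and it agrees with $f^0$ on every queried set.*

*Proof.* The product $\psi(|C\cap O_j|)\,G(C\setminus O_j)$ is nonincreasing and equals 1 at $\emptyset$. Its second differences are nonnegative for two elements of $O_j$, by convexity of $\psi$, and for two elements outside $O_j$, by Lemma 3.2. For one element of each kind, the second difference is a product of two nonpositive first differences. So the product is supermodular. Taking the minimum with a constant preserves monotone submodularity, which proves the first claim.

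Let $Q$ be a queried set. If $|Q|\le k^2$, then Lemmas 3.1 and 3.2 show that the product equals $b^{|Q|}$. If $|Q|>k^2$, then both the product and $b^{|Q|}$ are at most $e^{-k/2}\le1/k$. In that case $f_j(Q)=f^0(Q)=1-1/k$. ∎

### 3.2 Analysis

*Proof of Theorem 1.6.* By Lemma 3.3, the algorithm receives the same answers on the hard instance as on the symmetric one. It therefore returns the same profile $\mathbf S$.

*The optimum.* Show supplier $j$ to the customers in $O_j$. His backlog size $s$ has mean $k$ and variance at most $k$. Since $\psi(s)\le(w+|s-k|)/k$,
$$\frac{\mathrm{OPT}}N\ge1-\frac{1+w+\sqrt k}k\ge1-\frac2{\sqrt k}=1-\frac1{50t}.\tag{6}$$

*The algorithm.* Let $C_j$ be the backlog of $j$ under $\mathbf S$, and put $R_j=C_j\setminus O_j$. We have $f_j(\{i\})=1/k$ for $i\in O_j$. By submodularity,
$$f_j(C_j)\le1-G(R_j)+|C_j\cap O_j|/k.$$
Taking expectations and using Lemma 3.1,
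$$V(\mathbf S)\le N-\sum_j\mathbb E[G(R_j)]+\frac1N\sum_j|A_j\cap O_j|\le N+2-\sum_j\mathbb E[G(R_j)].\tag{7}$$

A typical backlog has little overlap with every query. To see this, let $Z_j=\max_{Q\in\mathcal Q}|R_j\cap Q|$. For $s\ge1$, a union bound gives
$$\mathbb P(Z_j\ge s)\le N^{2c}(k^2p)^s\le N^{2c-s/2}.$$
Hence $\mathbb E[Z_j]\le4c+1\le w$. Every $X\subseteq R_j$ satisfies $d(X)\ge|X|-Z_j$, so $P(R_j)\ge\theta|R_j|-Z_j$. Therefore
$$\mathbb E[G(R_j)]\ge\mathbb E\big[b^{|R_j|}(1+\lambda\theta|R_j|)\big]-\lambda w.$$

Write $|A_j\setminus O_j|=x_jN$, so that $\sum_jx_j\le N$. The size $|R_j|$ is binomial with parameters $x_jN$ and $p$, and $1-p+pb=1-1/N$. Thus
$$\mathbb E[b^{|R_j|}]=(1-1/N)^{x_jN},\qquad\mathbb E[|R_j|\,b^{|R_j|}]=x_jkb\,(1-1/N)^{x_jN-1}.$$
Put $\mu=\lambda\theta kb=b/(2t)$ and $\kappa=-N\ln(1-1/N)\ge1$. We obtain
$$\mathbb E[G(R_j)]\ge e^{-\kappa x_j}(1+\mu x_j)-\frac1{20t}.$$
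The function $e^{-\kappa x}(1+\mu x)$ is decreasing and convex on $[0,\infty)$, because $2\mu\le\kappa$. We apply Jensen's inequality, together with $e^{-\kappa}\ge e^{-1}(1-1/N)$ and $b/e\ge0.36$, to get
$$\frac1N\sum_j\mathbb E[G(R_j)]\ge\frac{1+\mu}e-\frac1N-\frac1{20t}\ge\frac1e+\frac1{8t}-\frac1N.$$
By (7), and since $N>250t$,
$$\frac{V(\mathbf S)}N\le1-\frac1e-\frac1{8t}+\frac3N<1-\frac1e-\frac{0.113}t\le\Big(1-\frac1e-\frac1{10t}\Big)\Big(1-\frac1{50t}\Big).$$
The theorem follows from (6) and $10t=500c$. ∎

## 4 Extensions and Further Discussion

**Observation 4.1 (Adaptive policies).** Consider a policy that serves each customer once, and chooses the next customer and her assortment after seeing the earlier selections. The probability that $i$ joins the backlog of $j$ is $\mathbb E[\phi_i(j,S_i)]$, so these probabilities form a point of $\mathcal P$. The policy therefore earns at most $\mathrm{OPT}^+$. Thus the fixed profiles of Theorems 1.4 and 1.5 keep their guarantees against the best adaptive policy.

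**Observation 4.2 (Substitutable suppliers).** The hard demand functions come from choice models that satisfy substitutability. For $i\in C$, let supplier $j$ select $i$ with probability $f_j(i\mid C\cap\{1,\dots,i-1\})$. These probabilities sum to $f_j(C)$ and do not increase when $C$ grows. Each one is determined by two value queries. Hence Theorem 1.6 also applies, with half as many queries, to algorithms that can query individual choice probabilities.

**Observation 4.3 (Few random bits).** The bound of Theorem 1.6 holds in expectation for algorithms that use $s$ random bits and at most $n^c/2^s$ queries. To see this, let $\mathcal Q$ collect the small queries of all $2^s$ runs. In Lemma 3.1 and in (7), average $\sum_j|A_j\cap O_j|$ over the runs. The rest of the proof applies to each run unchanged. Consequently, a polynomial-time $(1-1/e)$-approximation for general instances needs $n^{\Omega(1)}$ random bits.

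## 5 Conclusion

For random utility suppliers, the factor $1-1/e$ of TCL does not require randomization. For general submodular demand, a deterministic algorithm can come within $\epsilon$ of that factor, and the number of queries it needs is $n^{\Theta(1/\epsilon)}$.

We have not optimized the constants in the exponents, and Algorithm 2 is not intended for practical use. Our lower bound relies on small choice probabilities. It therefore does not decide whether the submodular welfare problem, in which customers' choices are not random, has a deterministic polynomial-time algorithm with factor exactly $1-1/e$ for all monotone submodular utilities.

## A Appendix to Section 1.4

*Proof of Lemma 1.7.* (a) For each realization of $C$, monotonicity and submodularity give
$$g(C)-g(D)\le g(C\mid D)\le\sum_{i\in C}g(i\mid D)\le\sum_{i\in C}g(i\mid D-i).$$
Take expectations.

(b) Delete the elements of $B$ from $D$ one at a time. By submodularity, deleting $i$ lowers $g$ by at least $g(i\mid D-i)$.

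(c) Relabel the elements so that $p_1\ge\dots\ge p_n$. The left side equals
$$g(D)+\sum_ip_i\,g(i\mid D\cup\{1,\dots,i-1\}).$$
The right side equals
$$g(D)+\sum_ip_i\,\mathbb E\big[g\big(i\mid D\cup(X\cap\{1,\dots,i-1\})\big)\big].$$
By monotone submodularity, each term of the second sum is at least the corresponding term of the first. ∎

## B Appendix to Section 2

*Proof of Lemma 2.2.* On $[0,n]$, the function $h$ is nondecreasing and satisfies $h(0)=0$ and $-1\le h''\le0$. In particular, $H$ is concave.

(a) Fix $T$. The inequality of arithmetic and geometric means, applied to the $n$ numbers $1-z_{ij}\mathbf 1\{i\in T\}$, gives $1-\prod_{i\in T}(1-z_{ij})\ge h(z_j(T))$. By (1), averaging over $T=T_j$ and summing with weights $r_j$ gives $F\ge H$. Next, concavity and monotonicity of $h$ give
$$h(z_j^\star(T))\ge h(1)\min\{1,z_j^\star(T)\}\ge h(1)\,\mathbb P(C_j^\star\cap T\ne\emptyset).$$
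Averaging and summing in the same way gives $H(\mathbf z^\star)\ge h(1)\,\mathrm{OPT}^+$, where $h(1)=1-(1-1/n)^n$.

(b) The derivative equals $r_j\,\mathbb E[\mathbf 1\{i\in T_j\}(1-z_j(T_j)/n)^{n-1}]$. For fixed $T_j$, the last factor is the probability that $X_1\cup\dots\cup X_{n-1}$ misses $T_j$. The claim follows from $f_j(i\mid C)=\mathbb P(i\in T_j,\ T_j\cap C=\emptyset)$.

(c) Since $h''\ge-1$, the second-order loss is at most
$$\frac{\eta^2}2\sum_jr_j\,\mathbb E\big[(y_j(T_j)-z_j(T_j))^2\big]\le\frac{\eta^2n}2\sum_jr_j\,\mathbb E\big[y_j(T_j)+z_j(T_j)\big].$$
We have $\sum_jr_j\mathbb E[z_j(T_j)]=\sum_{i,j}g_j(\{i\})z_{ij}\le n\sigma$, and the same holds for $\mathbf y$. The loss is therefore at most $\eta^2n^2\sigma$. ∎

*Proof of Lemma 2.4.* Fix a supplier $j$. On the event $N\le2\ell$, all the sets $R_j(J,\omega)$ are determined by three pieces of data:

- the counts $|\Pi_c|$, which have at most $\binom{3\ell}\ell$ possible values;
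- the cell that contains each point, with at most $(2n)^{2\ell}$ possibilities;
- the position of each $W_c$ among the numbers $p_{ij}$, with at most $(n+1)^\ell$ possibilities.

This gives $n^{O(\ell)}$ outcomes. The probability of each is $e^{-\ell}$ times an explicit rational number. The common factor $e^{-\ell}$ affects no decision of the algorithm and can be dropped. Enumerating the outcomes and the $2^\ell$ sets $J$ yields the contributions of supplier $j$ to $\gamma_\ell$ and $\Phi$.

The function $\bar D_j$ is constant on each cell of color $c$, and the same enumeration yields its values and $\theta^c_{ij}$. Its integral over an arc of fixed length is piecewise linear in the position of the arc. The maximum is therefore attained by an arc with one end on a cell boundary, or by an arc starting at 0 if there is no boundary. This leaves $O(n)$ positions to check.

Each new endpoint differs from 0 or from an existing endpoint by at most one arc length. Every endpoint is thus a signed sum, modulo 1, of at most $n\ell^2+1$ arc lengths, and has polynomial encoding length. Finally, the algorithm evaluates $n^2\ell^3$ moves, each with one call to a customer's oracle. ∎
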